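\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EC}{\mathcal{E}_C}
\newcommand{\ED}{\mathcal{E}_D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Chains of atoms and shock waves:\\ a virial proof of non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a chain of atoms whose nearest-neighbour potential $W$ satisfies $W'''>0$. Blanc and Josien have shown that, if the interatomic distances stay bounded, the rescaled chain does not converge to an entropy solution of the nonlinear wave equation that loses energy. We give a short proof of their theorem. For a suitable reference configuration, the second time derivative of the moment of inertia is the energy plus a convex functional of the strain, and the result follows by weak lower semicontinuity. No strong convergence of strains or velocities is needed, and two hypotheses of the original statement can be dropped.
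\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Let $X_{-N},\dots,X_N$ be the positions of the atoms of a chain. The two end atoms are held fixed, and the others obey the Newton equation:
\begin{equation}\label{Newton}
  \frac{d^2X_j}{dt^2}=W'(X_{j+1}-X_j)-W'(X_j-X_{j-1}),\qquad -N<j<N.
\end{equation}
In the macroscopic variables $\tau=t/N$ and $x=j/N$, one expects $X_j/N$ to be described by the wave equation:
\begin{equation}\label{WE}
  \partial_\tau^2\phi=\partial_x\left[W'(\partial_x\phi)\right].
\end{equation}
For convex $W$ and smooth $\phi$, this was established by Blanc, Le Bris and Lions \cite{BLL}; see also \cite[Section 5]{DST}. Shocks change the picture, since they dissipate energy while \eqref{Newton} conserves it. This obstruction is discussed in \cite{GHM,HR}, and the oscillations that replace shocks in dispersive schemes are studied in \cite{Lax,GL}. Conservation of energy does not by itself exclude \emph{weak} convergence to a dissipative solution, because the missing energy could be stored in oscillations. Blanc and Josien \cite[Theorem 3.3]{BJ} ruled this out when $W'''>0$ and the distances between atoms remain bounded. That result, the main theorem of \cite{BJ}, is the subject of this article.

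Their proof, the only one we know of, has four steps. A light cone estimate, obtained from iterated integrals and the Stirling formula, shows that the ends of the chain stay almost at rest. Two integral identities and a Young measure argument turn weak convergence into strong convergence of the strain. A div-curl type argument, with auxiliary interpolants, then gives strong convergence of the velocity. Only then can one pass to the limit in the energy.

We replace the last three steps by one identity. Let $I$ be the moment of inertia of the displacement from a uniform chain of spacing $\lambda$. Up to a boundary term, both systems satisfy:
\begin{equation}\label{Idea}
  I''=\text{energy}+\int_{-1}^1G(\partial_x\phi)\,dx,
\end{equation}
with the same explicit function $G$. The velocity appears on the right only through the total energy, and $I$ involves only positions, so that it passes to the limit. We are free to choose $\lambda$, and \emph{$G$ is convex when $\lambda$ is large}. Therefore the limit cannot have less energy than the chain. As for the light cone, it follows from the Gr\"onwall lemma in a weighted norm.

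Identity \eqref{Idea} is a form of the classical Lagrange--Jacobi, or virial, identity. The underlying multiplication of an equation by its own solution is also the elementary case of the div-curl lemma of Murat and Tartar \cite{Murat}. From \cite{BJ} we keep the idea of playing the convexity of $W'$ against a region at rest near the boundary, and the affine part of our multiplier corresponds to the test function of \cite[Lemmas 5.3 and 5.4]{BJ}. Restoring convexity by adding a large multiple of a convex term is a familiar device, used for instance in \cite{EL}. Light cone estimates for classical lattices go back at least to \cite{MPPT} (see also \cite{IST}), and exponential weights are a standard way to prove them. Our contribution is the observation that a single virial identity, with $\lambda$ large, gives the theorem directly. Apart from basic facts on weak convergence and Sobolev spaces, we use only the Gr\"onwall lemma and the Rellich theorem.

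\paragraph{Outline of the article}
Section \ref{SecNota} describes the two systems. The theorem is stated in Section \ref{SecRes} and proved in Section \ref{SecNLin}.

\section{Preliminaries}\label{SecNota}

The setting is that of \cite{BJ}. For $T>0$, we write $Q=\,]0,T[\,\times\,]-1,1[$. Constants denoted by $C$ do not depend on $N$.

\subsection{Initial data and boundary conditions}

We are given $\phi_l,\phi_r\in\R$, and two bounded, piecewise continuous functions $\phi_0^x$, $\phi_0^\tau$ on $[-1,1]$, with $\int_{-1}^1\phi_0^x=\phi_r-\phi_l$. They form a \emph{boundary Riemann problem}: for some $u_l,u_r\in\R$,
\begin{equation}\label{Riemann}
  (\phi_0^x,\phi_0^\tau)(x)=
  \begin{cases}
    (u_l,0)&\text{if }x<-1/2,\\
    (u_r,0)&\text{if }x>1/2.
  \end{cases}
\end{equation}

\subsection{Hypotheses on $W$}

We fix $a<b$ and assume that:
\begin{equation}\label{SConvex}
  W\in\mathcal{C}^3([a,b]),\qquad W'''>0\ \text{ on }[a,b].
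\end{equation}
The constants $K:=\max_{[a,b]}|W''|$ and $\beta:=\min_{[a,b]}W'''$ are then positive.

\subsection{The discrete system}

Set $U_j=X_{j+1}-X_j$ and $V_j=dX_j/dt$. Equation \eqref{Newton} is supplemented with:
\begin{align}
  &U_j(0)=\phi_0^x(j/N),\quad V_j(0)=\phi_0^\tau(j/N)\qquad(-N\le j<N),\label{IDD}\\
  &X_{-N}(t)=N\phi_l,\quad X_N(t)=X_N(0).\label{BCD}
\end{align}

\begin{remark}[The right end]
The last condition is written $X_N(t)=N\phi_r$ in \cite{BJ}. However, \eqref{IDD} already determines $X_N(0)/N-\phi_l$, which is a Riemann sum converging to $\phi_r-\phi_l$. The two conditions coincide when this sum is exact, and \eqref{BCD} also makes sense when it is not.
\end{remark}

Let $\phi^N(\tau,\cdot)$ be the piecewise affine function with values $X_j(N\tau)/N$ at the nodes $j/N$. On the cell $]j/N,(j+1)/N[$, we have $\partial_x\phi^N=U_j$, and $\partial_\tau\phi^N$ is the affine interpolation of $V_j$ and $V_{j+1}$. The discrete energy is:
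\begin{equation*}
  \ED:=\frac1N\sum_{j=-N}^{N-1}\left\{\frac12V_j^2+W(U_j)\right\}.
\end{equation*}
It does not depend on time: by \eqref{Newton}, its derivative is a telescoping sum, whose end terms vanish because $V_{-N}=V_N=0$. By Jensen's inequality on each cell, we also have:
\begin{equation}\label{EnergyBound}
  \int_{-1}^1\left\{\frac12(\partial_\tau\phi^N)^2+W(\partial_x\phi^N)\right\}dx\le\ED.
\end{equation}

\begin{definition}[$D$-compatibility, \cite{BJ}]
A time $T>0$ is $D$-compatible if, for some $\delta>0$ and $C>0$:
\begin{align*}
  |\partial_x\phi^N-u_l|&\le C/N&&\text{on }[0,T]\times[-1,-1+\delta],\\
  |\partial_x\phi^N-u_r|&\le C/N&&\text{on }[0,T]\times[1-\delta,1],
\end{align*}
and $\partial_\tau\phi^N\to0$ uniformly on both strips.
\end{definition}

\subsection{The continuous system}

A \emph{weak solution} of \eqref{WE} is a function $\phi\in W^{1,\infty}(Q)$ with $\phi(\cdot,-1)=\phi_l$ and $\phi(\cdot,1)=\phi_r$, which takes the initial data $(\partial_x\phi,\partial_\tau\phi)=(\phi_0^x,\phi_0^\tau)$ in the weak sense, and which satisfies:
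\begin{equation}\label{Weak}
  \iint_Q\left\{\partial_xg\,W'(\partial_x\phi)-\partial_\tau g\,\partial_\tau\phi\right\}=0\qquad\forall g\in\mathcal{C}_c^\infty(Q).
\end{equation}
By density, \eqref{Weak} holds for all $g\in H_0^1(Q)$, hence for every Lipschitz function $g$ vanishing on $\partial Q$. The energy of $\phi$ and the energy of the data are:
\begin{align*}
  \EC(\tau)&:=\int_{-1}^1\left\{\frac12(\partial_\tau\phi)^2+W(\partial_x\phi)\right\}(\tau,x)\,dx,\\
  \EC(0)&:=\int_{-1}^1\left\{\frac12(\phi_0^\tau)^2+W(\phi_0^x)\right\}dx.
\end{align*}
By \eqref{IDD}, $\ED$ is a Riemann sum for the second integral, so that:
\begin{equation}\label{InitialEnergy}
  \ED\underset{N\to\infty}{\longrightarrow}\EC(0).
\end{equation}
An \emph{entropy solution} is a weak solution whose energy is non-increasing. The function $\EC$, a priori defined almost everywhere, is then identified with a non-increasing representative, as in \cite{BJ}.

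\section{Results}\label{SecRes}

\begin{theorem}\label{ThMain}
Let $W$ satisfy \eqref{SConvex}, let the data satisfy \eqref{Riemann}, and let $T_0>0$. Assume that the solutions of \eqref{Newton}, \eqref{IDD}, \eqref{BCD} satisfy:
\begin{equation}\label{Bound}
  U_j(t)\in[a,b]\qquad\text{for all }N,\quad -N\le j<N,\quad t\in[0,NT_0].
\end{equation}
Then the following statements hold.
\begin{enumerate}
  \item[(i)] Every $T\in\,]0,T_0]$ such that $T<1/(8\sqrt K)$ is $D$-compatible.
  \item[(ii)] Let $T\le T_0$ be any $D$-compatible time. If a subsequence of $\phi^N$ converges in $\mathcal{D}'(Q)$ to a weak solution $\phi$ of \eqref{WE}, then $\EC(\tau)\ge\EC(0)$ for almost every $\tau\in\,]0,T[$.
  \item[(iii)] Let $T\le T_0$ be any $D$-compatible time. If $\phi$ is an entropy solution of \eqref{WE} with $\EC(T_1)<\EC(0)$ for some $T_1<T$, then neither $\phi^N$ nor any of its subsequences converges to $\phi$ in $\mathcal{D}'(Q)$.
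\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]
Items (i) and (iii) contain \cite[Theorem 3.3]{BJ}. That theorem also assumes that $W''\ge\alpha>0$, that the data are piecewise $\mathcal{C}^1$, and that $T$ is $C$-compatible, which is a condition on $\phi$ near $x=\pm1$. We use none of these assumptions. The bound \eqref{Bound} is a hypothesis in both statements; its validity is \cite[Conjecture 3.5]{BJ}, which we do not address.
\end{remark}

\section{The non-linear case}\label{SecNLin}

Throughout this section, the hypotheses of Theorem \ref{ThMain} are in force. In particular, $u_l,u_r\in[a,b]$, by \eqref{Bound} at $t=0$.

\subsection{Light cone}

\begin{lemma}\label{LemCone}
For $-N\le j<N$ and $t\in[0,NT_0]$, we have:
\begin{align*}
  |U_j(t)-u_r|+|V_j(t)|&\le C\exp\big(N/2+4\sqrt K\,t-j\big),\\
  |U_j(t)-u_l|+|V_j(t)|&\le C\exp\big(N/2+4\sqrt K\,t+j\big).
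\end{align*}
\end{lemma}

\begin{proof}
Define:
\begin{equation*}
  M(t):=\max_{-N\le j<N}\ e^{j}\max\left(\sqrt K\,|U_j(t)-u_r|,\ |V_j(t)|\right).
\end{equation*}
By \eqref{Riemann}, $M(0)\le Ce^{N/2}$. We have $\dot U_j=V_{j+1}-V_j$ with $V_N=0$. Moreover, $\dot V_{-N}=0$, and $|\dot V_j|\le K|U_j-u_r|+K|U_{j-1}-u_r|$ for $j>-N$. Hence:
\begin{equation*}
  e^j\sqrt K\,|\dot U_j|\le(1+e^{-1})\sqrt K\,M,\qquad e^j|\dot V_j|\le(1+e)\sqrt K\,M.
\end{equation*}
Thus $M(t)\le M(0)+4\sqrt K\int_0^tM$, and the Gr\"onwall lemma gives the first estimate. The second is obtained in the same way, with $e^{-j}$ and $u_l$ in place of $e^j$ and $u_r$.
\end{proof}

\subsection{Two virial identities}

For $u\in[a,b]$, we set:
\begin{equation*}
  \sigma(u):=W'(u)-W'(u_r),\qquad G(u):=\frac12(\lambda-u)\,\sigma(u)-W(u),\qquad\lambda:=b+\frac{4K}{\beta}.
\end{equation*}
Equations \eqref{Newton} and \eqref{Weak} are unchanged if $W'$ is replaced by $\sigma$. The choice of $\lambda$ makes $G$ convex on $[a,b]$:
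\begin{equation}\label{GConvex}
  G''(u)=\frac12(\lambda-u)\,W'''(u)-2W''(u)\ge\frac12\cdot\frac{4K}{\beta}\cdot\beta-2K=0.
\end{equation}
The displacements from the uniform chain of spacing $\lambda$ are:
\begin{equation*}
  y:=\phi-\phi_l-\lambda(x+1),\qquad y^N:=\phi^N-\phi_l-\lambda(x+1).
\end{equation*}
Both vanish at $x=-1$. Writing $y_j(\tau):=y^N(\tau,j/N)$, we define the moments of inertia:
\begin{equation*}
  I(\tau):=\frac14\int_{-1}^1y(\tau,x)^2\,dx,\qquad I_N(\tau):=\frac1{4N}\sum_{j=-N}^{N-1}y_j(\tau)^2.
\end{equation*}

\begin{lemma}\label{LemC}
Let $\phi$ be a weak solution of \eqref{WE} with $\partial_x\phi\in[a,b]$. Assume that, for some $\delta>0$, $\partial_x\phi=u_r$ and $\partial_\tau\phi=0$ almost everywhere in the strip $x>1-\delta$. Then, in $\mathcal{D}'(]0,T[)$:
\begin{equation}\label{VirialC}
  I''=\EC+\int_{-1}^1G(\partial_x\phi)\,dx.
\end{equation}
\end{lemma}

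\begin{lemma}\label{LemD}
On $[0,T_0]$, we have:
\begin{equation}\label{VirialD}
  I_N''=\ED+\int_{-1}^1G(\partial_x\phi^N)\,dx+\frac12\,y_N\,\sigma(U_{N-1}),
\end{equation}
where $U_{N-1}$ is evaluated at time $N\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemC}]
Let $\chi\in\mathcal{C}_c^\infty(]0,T[)$. Let $\eta(x)$ be a Lipschitz function equal to $1$ for $x\le1-\delta$, with $\eta(1)=0$. Then $g=\chi\eta y$ vanishes on $\partial Q$, and we use it in \eqref{Weak}, written with $\sigma$. Since $\sigma(\partial_x\phi)$ and $\partial_\tau\phi$ vanish for $x>1-\delta$, the factor $\eta$ drops out, and we get:
\begin{equation*}
  \iint_Q\chi\left\{(\partial_\tau\phi)^2+(\lambda-\partial_x\phi)\,\sigma(\partial_x\phi)\right\}
  =-\iint_Q\chi'\,y\,\partial_\tau y=2\int_0^T\chi''I.
\end{equation*}
As $(\lambda-u)\sigma(u)=2W(u)+2G(u)$, this is \eqref{VirialC}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemD}]
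We have $y_{-N}=0$, $y_j'=V_j$, $N(y_{j+1}-y_j)=U_j-\lambda$ and, for $|j|<N$, $y_j''=N(\sigma(U_j)-\sigma(U_{j-1}))$. A summation by parts gives:
\begin{align*}
  2I_N''&=\frac1N\sum_{j=-N}^{N-1}V_j^2+\sum_{j=-N+1}^{N-1}y_j\left(\sigma(U_j)-\sigma(U_{j-1})\right)\\
  &=\frac1N\sum_{j=-N}^{N-1}\left\{V_j^2+(\lambda-U_j)\,\sigma(U_j)\right\}+y_N\,\sigma(U_{N-1}).
\end{align*}
We conclude again by $(\lambda-u)\sigma(u)=2W(u)+2G(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}}

\begin{proof}
(i) Let $\delta:=1/4-2\sqrt K\,T>0$. For $t\le NT$ and $|j|\ge(1-\delta)N-1$, we have $N/2+4\sqrt K\,t-|j|\le1-\delta N$. By Lemma \ref{LemCone}, $\partial_\tau\phi^N$ is $O(e^{-\delta N})$ on the two strips of width $\delta$, as are $\partial_x\phi^N-u_l$ on the left one and $\partial_x\phi^N-u_r$ on the right one. Hence $T$ is $D$-compatible.

\medskip
(ii) All limits are taken along the subsequence. By \eqref{Bound}, \eqref{EnergyBound}, \eqref{InitialEnergy} and $\phi^N(\cdot,-1)=\phi_l$, the sequence $\phi^N$ is bounded in $H^1(Q)$. It therefore converges to $\phi$ weakly in $H^1(Q)$, and strongly in $L^2(Q)$ since the embedding $H^1(Q)\subset L^2(Q)$ is compact (Rellich). Weak convergence, together with \eqref{Bound} and $D$-compatibility, shows that $\phi$ satisfies the hypotheses of Lemma \ref{LemC}.

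By \eqref{Bound}, $y^N$ is bounded and Lipschitz in $x$, uniformly in $N$ and $\tau$. Thus $I_N=\frac14\int_{-1}^1(y^N)^2dx+O(1/N)$, whence $I_N\to I$ in $L^1(]0,T[)$ and $I_N''\to I''$ in $\mathcal{D}'(]0,T[)$. The last term of \eqref{VirialD} tends to $0$ uniformly on $[0,T]$, because $y_N$ is bounded and $U_{N-1}\to u_r$ uniformly, by $D$-compatibility.

Now test \eqref{VirialC} and \eqref{VirialD} against a non-negative $\chi\in\mathcal{C}_c^\infty(]0,T[)$, and subtract. Using \eqref{InitialEnergy}, then the convexity \eqref{GConvex}, and finally the weak convergence of $\partial_x\phi^N$, we obtain:
\begin{align}
  \int_0^T\chi(\tau)\left(\EC(\tau)-\EC(0)\right)d\tau
  &=\lim_{N\to\infty}\iint_Q\chi\left\{G(\partial_x\phi^N)-G(\partial_x\phi)\right\}\nonumber\\
  &\ge\lim_{N\to\infty}\iint_Q\chi\,G'(\partial_x\phi)\left(\partial_x\phi^N-\partial_x\phi\right)=0.\label{Final}
\end{align}
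Since $\chi\ge0$ is arbitrary, $\EC(\tau)\ge\EC(0)$ almost everywhere.

\medskip
(iii) Here $\EC(\tau)\le\EC(T_1)<\EC(0)$ for almost every $\tau\in\,]T_1,T[$. By (ii), no subsequence of $\phi^N$ can converge to $\phi$.
\end{proof}

We close with two by-products of the argument.

\begin{remark}[Strong convergence]
In the situation of (ii), assume also that $W''\ge\alpha>0$. By \eqref{EnergyBound}, \eqref{InitialEnergy} and (ii):
\begin{equation*}
  \limsup_{N\to\infty}\iint_Q\left\{\frac12(\partial_\tau\phi^N)^2+W(\partial_x\phi^N)\right\}\le T\,\EC(0)\le\int_0^T\EC(\tau)\,d\tau.
\end{equation*}
The integrand is a strongly convex function of the gradient, so the weak convergence in $H^1(Q)$ is strong, and $\EC(\tau)=\EC(0)$ almost everywhere. The strong convergence of $\partial_x\phi^N$ and $\partial_\tau\phi^N$, which is the main intermediate step of \cite{BJ}, is thus recovered as a consequence.
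\end{remark}

\begin{remark}[Other potentials]
If $W'''<0$ on $[a,b]$, the proof applies with $\lambda=a-4K/\min|W'''|$. It also extends to $W\in\mathcal{C}^2([a,b])$ with $W'$ merely strictly convex. Indeed, write $R_f(p,q):=f(p)-f(q)-f'(q)(p-q)$ and $G=G_0+\lambda\sigma/2$, where $G_0$ does not depend on $\lambda$. Given $\varepsilon>0$, the compact set $\{R_{G_0}\le-\varepsilon\}\subset[a,b]^2$ avoids the diagonal, so $R_\sigma$ is bounded below on it by a positive constant. Since $R_\sigma\ge0$ everywhere, $R_G\ge-\varepsilon$ on $[a,b]^2$ for $\lambda$ large. Lemmas \ref{LemC} and \ref{LemD} hold for every $\lambda$, so \eqref{Final} holds up to an error $2\varepsilon\int_0^T\chi$, and we let $\varepsilon\to0$.
\end{remark}

\end{document}
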